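\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\var}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Beweisende}{\rule{0.2cm}{0.2cm}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the local Type I criterion\\ for the 3D Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chae and Wolf that a solution of the
3D Euler equations with locally bounded energy does not blow up in a ball on
which $\limsup_{t\to0^-}(-t)\|\nabla v(t)\|_{L^\infty}<1$. The proof consists
of one linear estimate for the $W^{s,q}$ semi norm of the vorticity, used once
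with $s$ near $0$ and once with $s\to1$. The solution need only be Lipschitz
in space. We also show that the hypothesis on the initial data in the original
statement needs a correction, and we prove the theorem under the weakest
possible one.

\medskip
\noindent{\bf keywords:} Euler equations, local blow-up criterion, Type I
condition, fractional Sobolev norm
\end{abstract}

\section{Introduction}

We are concerned with the incompressible Euler equations
\begin{equation}\label{euler}
\partial_t v+v\cdot\nabla v=-\nabla p,\qquad \nabla\cdot v=0
\qquad\text{in}\quad B(r)\times(-1,0),
\end{equation}
for a velocity $v$ and a pressure $p$. Here $B(x_0,r)\subset\R^3$ is the open
ball of radius $r$ about $x_0$, and $B(r)=B(0,r)$. We write
$\omega=\nabla\times v$ for the vorticity.

In the whole space, Beale, Kato and Majda \cite{bkm} proved that a smooth
solution stays smooth as long as $\int\|\omega(t)\|_{L^\infty}dt$ is finite.
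Chae \cite{chae} excluded blow-up at $t=0$ under the scale invariant condition
$\limsup_{t\to0^-}(-t)\|\nabla v(t)\|_{L^\infty(\R^3)}<1$. Singularities may
be confined to a single point (see the recent preprint \cite{abc} for smooth
data), so it is natural to look for criteria which involve only one ball. Chae
and Wolf localized the Type I criterion in \cite[Theorem 1.1]{cw1}, and later
the Beale-Kato-Majda criterion in \cite{cw3,cw4}. The purpose of this note is
to give a simple proof of the first of these results, in the following form.

\begin{thm}\label{main}
Let $0<r_0<r$ and $3<p_0<+\infty$. Suppose that
$v\in L^\infty(-1,0;L^2(B(r)))\cap L^\infty_{\rm loc}([-1,0);W^{1,\infty}(B(r)))$
solves \eqref{euler} and satisfies
\begin{equation}\label{typeI}
\limsup_{t\to0^-}\,(-t)\|\nabla v(t)\|_{L^\infty(B(r_0))}<1 .
\end{equation}
Suppose also that one of the following holds.
\begin{itemize}
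\item[\rm(i)] For each $\rho<r_0$ there are times $t$ arbitrarily close to $0$
with $v(t)\in W^{2,p_0}(B(\rho))$.
\item[\rm(ii)] $v(-1)\in W^{2,p_0}(B(r))$, and there are times $t$ arbitrarily
close to $0$ such that every particle which is in $B(r_0)$ at time $t$ has
stayed in $B(r)$ during $[-1,t]$.
\end{itemize}
Then
\begin{equation}\label{concl}
\limsup_{t\to0^-}\|v(t)\|_{W^{2,p_0}(B(\rho))}<+\infty
\qquad\forall\,\rho\in(0,r_0).
\end{equation}
\end{thm}

\begin{rem}\label{rem}
The statement in the arXiv version of \cite{cw1} assumes only
$v(-1)\in W^{2,p_0}(B(r))$ in place of (i) or (ii). Taken literally it is
false, because rough fluid can enter the ball after time $-1$. Indeed,
\[
v(x,t)=\big(2r,\ |x_1-2rt|,\ 0\big),\qquad p=0,
\]
is a Lipschitz solution with $|\nabla v|=1$ a.e., and $v(-1)$ is affine in
$B(r)$. But $v(t)\notin W^{2,p_0}(B(\rho))$ as soon as $2r|t|<\rho$. The
argument in \cite[Section 4]{cw1} uses regularity at a later time tacitly,
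when it rescales a short final time interval to $(-1,0)$.

Condition (i) follows from \eqref{concl}, so it cannot be weakened:
\emph{Theorem \ref{main} covers every solution for which the assertion of
\cite{cw1} is true.} In particular, (i) holds in the class
$C([-1,0);W^{2,p_0}(B(r)))$ adopted in \cite{cw3}. Condition (ii) is the
original hypothesis with the inflow ruled out.
\end{rem}

The proof in \cite{cw1} first shows that the local energy is uniformly small,
by means of a compactness argument, a local pressure decomposition and the
non-concentration theorem of \cite{cw2}. It then transforms the equations,
derives a polynomial bound for $\nabla^2v$, interpolates it with a bound for
$\omega$, and estimates $\nabla^2v$ a second time. For solutions in the class
of \cite{cw3} one may instead bound $\omega$ and quote the local
Beale-Kato-Majda criterion. That moves the work into its proof, which needs
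local $BMO$ and logarithmic inequalities and an iteration scheme.

We use none of these tools. The idea is that \eqref{typeI} leaves room for a
small fraction of a derivative. If $|\nabla v|\le a/(-t)$ with $a<1$, then
vorticity is amplified, and distances are contracted, at most by the factor
$(-t)^{-a}$. Accordingly, the quotient
$|\omega(x)-\omega(y)|/|x-y|^\kappa$ grows in $L^q$ at most like
$(-t)^{-a(1+\kappa)}$. The nonlocal term does not affect this exponent, since
its coefficient is $|\omega|$, which is integrable in time. For small $\kappa$
the rate is still integrable, and for large $q$ it controls
$\|\nabla v\|_{L^\infty}$ in a smaller ball. The same estimate then gives
\eqref{concl}. Since we take differences of $\omega$ and never derivatives, no
a priori smoothness is needed.

Several ingredients are borrowed. The bound for $\omega$ along trajectories
and the interpolation bound for $v$ appear in \cite{cw1}, and our receding
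cut-off plays the role of the time dependent dilation used there. Comparing
two trajectories is the classical way to obtain H\"older estimates for the
vorticity \cite[Chapter 4]{mb}. Double integrals with regularized singular
kernels are used for transport equations in \cite{bj}, and Slobodecki\u{\i}
norms are used for an Euler blow-up criterion in \cite{ing}. The limit $s\to1$
is due to Bourgain, Brezis and Mironescu \cite{bbm}. We do not discuss the
oscillation criterion \cite[Theorem 1.2]{cw1}, which is deduced there from the
Type I criterion and \cite{cw2}.

The estimate is proved in Section 2, and Theorem \ref{main} in Section 3. The
Appendix states the standard inequalities we use, none of which concerns the
Euler equations.

\section{Local estimate for the fractional derivatives of the vorticity}

Solutions are understood in the sense of distributions, and $|\nabla v|$ is
the operator norm (a larger matrix norm only strengthens \eqref{typeI}). We
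use \eqref{euler} only through $\nabla\cdot v=0$ and
\begin{equation}\label{vorteq}
\partial_t\omega+\nabla\cdot(v\otimes\omega)=\omega\cdot\nabla v .
\end{equation}
As usual, $v$ is normalized on a null set of times so that $\omega$ is weakly
continuous in $t$ and the assumed bounds hold for every $t$. For a ball $B$,
$0<s<1$ and $1<q<+\infty$ we put
\[
|f|_{W^{s,q}(B)}=\bigg(\int_B\int_B
\frac{|f(x)-f(y)|^q}{|x-y|^{3+sq}}\,dxdy\bigg)^{1/q}.
\]

In this section $B=B(R)$, $I\subset[-1,0)$ is an interval with smallest
element $t_0$, and $v\in L^\infty_{\rm loc}(I;W^{1,\infty}(B))$ solves the
Euler equations in $B\times I$. We fix a continuous function $g$ on $I$ with
$\|\nabla v(t)\|_{L^\infty(B)}\le g(t)$, and set
\[
G(t)=\int_{t_0}^t g(\tau)\,d\tau,\qquad M=\|\omega(t_0)\|_{L^\infty(B)} .
\]
A \emph{trajectory} is a solution $\tau\mapsto x_\tau\in B$ of
$\dot x_\tau=v(x_\tau,\tau)$. Since $B$ is convex, we have
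$|v(x,\tau)-v(y,\tau)|\le g(\tau)|x-y|$. Thus, for any two trajectories,
\begin{equation}\label{pair}
\tau\mapsto e^{G(\tau)}|x_\tau-y_\tau|\quad\text{is non decreasing.}
\end{equation}

We call a continuous function $\phi:\R^3\times I\to[0,+\infty)$ a
\emph{receding cut-off} in $B$ if it is $1$-Lipschitz in $x$, vanishes for
$x\notin B$, and is non increasing along every trajectory. Fix such a $\phi$,
and let $U(t)=\{x:\phi(x,t)>0\}$. Note that
$\phi(x,t)\le\dist(x,\R^3\setminus B)\le R$. Hence the trajectory with
$x_t=x\in U(t)$, followed backward in time, keeps a distance at least
$\phi(x,t)$ from $\partial B$, and so it exists on $[t_0,t]$. For
$\tau\in[t_0,t]$ the map $x\mapsto x_\tau$ is a measure preserving injection
of $U(t)$ into $U(\tau)$. Testing \eqref{vorteq} with Lipschitz functions
which are constant along trajectories, we obtain the usual formula
\begin{equation}\label{lagr}
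\omega(x,t)=\omega(x_{t_0},t_0)
+\int_{t_0}^t(\omega\cdot\nabla v)(x_\tau,\tau)\,d\tau
\qquad\text{for a.e. }x\in U(t).
\end{equation}
Gronwall's lemma, applied to $\|\omega(t)\|_{L^\infty(U(t))}$, now gives
\begin{equation}\label{sup}
\|\omega(t)\|_{L^\infty(U(t))}\le Me^{G(t)}\qquad\forall\,t\in I.
\end{equation}

\begin{lem}\label{key}
Assume that $\Lambda=\int_I e^{G(\tau)}d\tau<+\infty$. Let $1<q<+\infty$,
$0<s<1$ and $\kappa=s+3/q$. If $t\in I$ and $\phi(\cdot,t)\ge d>0$ on a ball
$B'$, then
\begin{equation}\label{keyest}
|\omega(t)|_{W^{s,q}(B')}\le Cd^{-2}e^{(1+\kappa)G(t)}
\Big(|\omega(t_0)|_{W^{s,q}(B)}+(1-s)^{-1/q}\Big).
\end{equation}
The constant $C$ depends only on $q,R,M,\Lambda$, and in particular not on $s$.
\end{lem}

\noindent{\bf Proof}: We write $\delta f(x,y,t)=f(x,t)-f(y,t)$. For $\var>0$
we define
\[
W(x,y,t)=\frac{\phi(x,t)\,\phi(y,t)}{\big(e^{G(t)}|x-y|+\var\big)^{\kappa}},
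\qquad N(t)=\|(W\delta\omega)(t)\|_{L^q(B\times B)} .
\]
Because $\var>0$, the function $N$ is locally bounded on $I$. By \eqref{pair},
the weight $W$ is non increasing along every pair of trajectories. From the
identity
\[
\delta(\omega\cdot\nabla v)=\delta\omega\cdot\nabla v(x)
+\omega(y)\cdot\delta\nabla v
\]
together with \eqref{lagr} and \eqref{sup}, we therefore get for a.e.
$(x,y)\in U(t)\times U(t)$
\begin{align*}
(W|\delta\omega|)(x,y,t)&\le(W|\delta\omega|)(x_{t_0},y_{t_0},t_0)\\
&\quad+\int_{t_0}^t\big(gW|\delta\omega|+Me^{G}W|\delta\nabla v|\big)
(x_\tau,y_\tau,\tau)\,d\tau .
\end{align*}
We take the $L^q$ norm in $(x,y)$. Since the flow preserves measure,
Minkowski's inequality yields
\begin{equation}\label{N1}
N(t)\le N(t_0)+\int_{t_0}^t
\Big(gN+Me^{G}\|W\delta\nabla v\|_{L^q(B\times B)}\Big)\,d\tau .
\end{equation}

To estimate the last norm, we fix the time and $h=y-x\in B(2R)$. For
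$x\in B\cap(B-h)$ let
\[
\psi(x)=\phi(x)\phi(x+h),\qquad w(x)=v(x)-v(x+h).
\]
Then $|\nabla\psi|\le2R$, $|w|\le g|h|$ and $\nabla\cdot w=0$. The field
$\psi w$, extended by zero, is Lipschitz and has compact support. Lemma
\ref{lemCZ} and the product rule give
\[
\|\psi\nabla w\|_{L^q}\le C\|\psi\,\nabla\times w\|_{L^q}+Cg|h| .
\]
Here $\nabla w=\delta\nabla v$ and $\nabla\times w=\delta\omega$. We multiply
by $(e^{G}|h|+\var)^{-\kappa}$, which is at most $e^{-\kappa G}|h|^{-\kappa}$,
and take the $L^q$ norm in $h$. As
\[
\int_{B(2R)}|h|^{(1-\kappa)q}\,dh=\frac{4\pi(2R)^{(1-s)q}}{(1-s)q}
\le\frac{C}{1-s},
\]
the result is
\begin{equation}\label{N2}
\|W\delta\nabla v\|_{L^q(B\times B)}\le CN+C(1-s)^{-1/q}\,ge^{-\kappa G}.
\end{equation}

Inserting \eqref{N2} into \eqref{N1}, we obtain the linear inequality
\[
N(t)\le N(t_0)+\int_{t_0}^t
\Big((g+Ce^{G})N+C(1-s)^{-1/q}ge^{(1-\kappa)G}\Big)\,d\tau .
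\]
Hence, by Gronwall's lemma,
\[
N(t)\le e^{G(t)+C\Lambda}\Big(N(t_0)
+C(1-s)^{-1/q}\int_{t_0}^t ge^{-\kappa G}\,d\tau\Big).
\]
Since $g=G'$, the last integral is at most $1/\kappa\le q/3$. Moreover
$N(t_0)\le R^2|\omega(t_0)|_{W^{s,q}(B)}$. Finally, monotone convergence shows
that $\lim_{\var\to0}N(t)\ge d^2e^{-\kappa G(t)}|\omega(t)|_{W^{s,q}(B')}$.
This proves \eqref{keyest}. \hfill\Beweisende

\vspace{0.3cm}
Multiplying \eqref{keyest} by $(1-s)^{1/q}$ and letting $s\to1$ with the help
of Lemma \ref{lemBBM}, we obtain the following.

\begin{cor}\label{cor}
In the situation of Lemma \ref{key}, let $\omega(t_0)\in W^{1,q}(B)$. Then
$\omega(t)\in W^{1,q}(B')$, and
\[
\|\nabla\omega(t)\|_{L^q(B')}\le Cd^{-2}e^{(2+3/q)G(t)}
\Big(\|\nabla\omega(t_0)\|_{L^q(B)}+1\Big).
\]
\end{cor}

\section{Proof of Theorem \ref{main}}

We first assume (i). Fix $\rho\in(0,r_0)$ and let $d=(r_0-\rho)/7$. Below, $C$
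denotes constants which do not depend on $t$.

\vspace{0.2cm}
\noindent{\it Step 1. The cut-off.} By \eqref{typeI} there is $a\in(0,1)$ such
that, for $t$ near $0$,
\begin{equation}\label{a}
\|\nabla v(t)\|_{L^\infty(B(r_0))}\le a(-t)^{-1}.
\end{equation}
For $x\in B(r_0)$ we compare $v(x,t)$ with the mean of $v(t)$ over
$B(x,\lambda)\cap B(r_0)$, where $\lambda=r_0(-t)^{2/5}$. For $t$ near $0$
this gives
\[
|v(x,t)|\le C\lambda^{-3/2}\|v(t)\|_{L^2(B(r))}+\lambda a(-t)^{-1}
\le C(-t)^{-3/5},
\]
which is integrable in time. By (i) we may therefore choose $t_0$ such that
\eqref{a} holds on $I=[t_0,0)$, and
\[
v(t_0)\in W^{2,p_0}(B(\rho+6d)),\qquad
\int_{t_0}^0\|v(\tau)\|_{L^\infty(B(r_0))}\,d\tau\le d .
\]
For $2d<R<r_0$ the function
\[
\phi_R(x,t)=\Big(R-|x|-\int_{t_0}^t\|v(\tau)\|_{L^\infty(B(r_0))}\,d\tau\Big)_+
\]
is a receding cut-off in $B(R)$, and $\phi_R\ge d$ on $B(R-2d)\times I$.

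\vspace{0.2cm}
\noindent{\it Step 2. Small $s$.} Choose $0<s<1-3/p_0$ so small that
$\beta=a(1+2s)<1$, and then choose $q>3/s$, so that $\kappa=s+3/q<2s$. By
Sobolev's embedding theorem, $\omega(t_0)$ is H\"older continuous on
$B(\rho+6d)$ with exponent $1-3/p_0>s$. Hence
$|\omega(t_0)|_{W^{s,q}(B(\rho+6d))}<+\infty$.

We apply Section 2 with $R=\rho+6d$, $\phi=\phi_R$ and $g(t)=a/(-t)$. Then
$e^{G(t)}=(t_0/t)^a$ is integrable on $I$, and \eqref{sup} and Lemma \ref{key}
give
\[
\|\omega(t)\|_{L^\infty(B(\rho+4d))}+|\omega(t)|_{W^{s,q}(B(\rho+4d))}
\le C(-t)^{-\beta}.
\]
By Lemma \ref{lemMorrey}, the $C^{0,s-3/q}(B(\rho+4d))$ norm of $\omega(t)$
obeys the same bound. Since the energy is bounded, \eqref{schauder} implies
\begin{equation}\label{better}
\|\nabla v(t)\|_{L^\infty(B(\rho+3d))}\le C(-t)^{-\beta}\qquad\forall\,t\in I.
\end{equation}

\vspace{0.2cm}
\noindent{\it Step 3. The limit $s\to1$.} We apply Section 2 again, now with
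$R=\rho+3d$, $\phi=\phi_R$, and with $g$ equal to the right-hand side of
\eqref{better}. Since $\beta<1$, this time $G$ is bounded on $I$. By
\eqref{sup} and Corollary \ref{cor} with $q=p_0$, the vorticity is bounded in
$W^{1,p_0}(B(\rho+d))$, uniformly in $t\in I$. Now \eqref{w2q} gives
$\sup_{t\in I}\|v(t)\|_{W^{2,p_0}(B(\rho))}<+\infty$, which proves
\eqref{concl}.

\vspace{0.2cm}
It remains to check that (ii) implies (i). Let $t_1$ be one of the times in
(ii), let $x_1\in B(r_0)$, and let $\gamma:[-1,t_1]\to B(r)$ be the trajectory
with $\gamma(t_1)=x_1$. Its distance $\lambda$ from $\partial B(r)$ is
positive. We apply Section 2 with $B=B(r)$, $I=[-1,t_1]$ and a constant $g$.
By \eqref{pair},
\[
\phi(x,t)=e^{-G(t)}\Big(\lambda-e^{G(t)}|x-\gamma(t)|\Big)_+
\]
is a receding cut-off, and $\phi(x_1,t_1)>0$. Corollary \ref{cor} and
\eqref{w2q} show that $v(t_1)$ belongs to $W^{2,p_0}$ near $x_1$. Thus
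$v(t_1)\in W^{2,p_0}_{\rm loc}(B(r_0))$, and (i) follows. \hfill\Beweisende

\begin{rem}
Suppose that $v\in L^\infty_{\rm loc}([-1,0);W^{1,\infty}(\R^3))$ solves the
Euler equations in the whole space and that
$v(-1)\in W^{2,p_0}_{\rm loc}(\R^3)$. Then (i) holds automatically. Indeed,
for each $t_1<0$ the last paragraph applies with a sufficiently large ball in
place of $B(r)$.
\end{rem}

\appendix
\section{Standard inequalities}

Below, $B\subset\R^3$ is a ball and $1<q<+\infty$. The constants $c$ depend
only on the exponents and the radii. The first lemma is the
Calder\'on-Zygmund inequality \cite[Chapters II and III]{stein}, applied to
$-\Delta u=\nabla\times\nabla\times u-\nabla(\nabla\cdot u)$.

\begin{lem}\label{lemCZ}
Every compactly supported Lipschitz vector field $u$ on $\R^3$ satisfies
$\|\nabla u\|_{L^q}\le c\big(\|\nabla\times u\|_{L^q}+\|\nabla\cdot u\|_{L^q}\big)$.
\end{lem}

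The next two lemmas are the fractional Morrey embedding
\cite[Theorem 8.2]{dpv} and the formula of \cite[Theorem 2]{bbm}. We apply
them to each component of $\omega$.

\begin{lem}\label{lemMorrey}
If $3/q<s<1$, then
$\|f\|_{C^{0,s-3/q}(B)}\le c\big(\|f\|_{L^q(B)}+|f|_{W^{s,q}(B)}\big)$.
\end{lem}

\begin{lem}\label{lemBBM}
There is $K_q>0$ such that for every scalar function $f\in L^q(B)$
\[
\lim_{s\to1^-}(1-s)^{1/q}|f|_{W^{s,q}(B)}=K_q\|\nabla f\|_{L^q(B)},
\]
where the right-hand side is $+\infty$ if $f\notin W^{1,q}(B)$.
\end{lem}

Finally, we recall the interior estimates for $-\Delta v=\nabla\times\omega$.

\begin{lem}
Let $B'$ be a smaller ball concentric with $B$, let $0<\alpha<1$ and $q\ge2$.
If $v\in W^{1,\infty}(B)$, $\nabla\cdot v=0$ and $\omega=\nabla\times v$, then
\begin{align}
\|\nabla v\|_{L^\infty(B')}&\le
c\big(\|\omega\|_{C^{0,\alpha}(B)}+\|v\|_{L^2(B)}\big),\label{schauder}\\
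\|v\|_{W^{2,q}(B')}&\le
c\big(\|\omega\|_{W^{1,q}(B)}+\|v\|_{L^2(B)}\big).\label{w2q}
\end{align}
\end{lem}

\noindent{\bf Proof}: Take $\chi\in C_c^\infty(B)$ with $\chi=1$ near
$\overline{B'}$, and let $u$ be the curl of the Newtonian potential
$(-\Delta)^{-1}(\chi\omega)$. The H\"older and $L^q$ estimates for this
potential \cite[Chapters 4 and 9]{gt} give
\[
\|u\|_{W^{1,\infty}(B)}\le c\|\omega\|_{C^{0,\alpha}(B)},\qquad
\|u\|_{W^{2,q}(B)}\le c\|\omega\|_{W^{1,q}(B)}.
\]
The difference $v-u$ is harmonic near $\overline{B'}$. Hence it is bounded in
$C^2(\overline{B'})$ by $c\|v-u\|_{L^2(B)}$. \hfill\Beweisende

\begin{thebibliography}{99}

\bibitem{abc} L. Alp\"oge, T. Buckmaster and M. P. Coiculescu,
{\it Finite-time singularity formation for the three-dimensional Euler
equations}, arXiv:2611.26772 (2026).

\bibitem{bkm} J. T. Beale, T. Kato and A. Majda, {\it Remarks on the breakdown
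of smooth solutions for the 3-D Euler equations}, Comm. Math. Phys. 94 (1984),
61--66.

\bibitem{bj} F. Ben Belgacem and P.-E. Jabin, {\it Compactness for nonlinear
continuity equations}, J. Funct. Anal. 264 (2013), 139--168.

\bibitem{bbm} J. Bourgain, H. Brezis and P. Mironescu, {\it Another look at
Sobolev spaces}, in Optimal Control and Partial Differential Equations, IOS
Press, Amsterdam, 2001, 439--455.

\bibitem{chae} D. Chae, {\it On the generalized self-similar singularities for
the Euler and the Navier-Stokes equations}, J. Funct. Anal. 258 (2010),
2865--2883.

\bibitem{cw1} D. Chae and J. Wolf, {\it On the local Type I conditions for the
3D Euler equations}, Arch. Ration. Mech. Anal. 230 (2018). Our references are
to the version arXiv:1707.00377.

\bibitem{cw2} D. Chae and J. Wolf, {\it Energy concentrations and Type I
blow-up for the 3D Euler equations}, Comm. Math. Phys. 376 (2020);
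arXiv:1706.02020.

\bibitem{cw3} D. Chae and J. Wolf, {\it Localized non blow-up criterion of the
Beale-Kato-Majda type for the 3D Euler equations}, Math. Ann. 383 (2022);
arXiv:1711.06415.

\bibitem{cw4} D. Chae and J. Wolf, {\it Localized blow-up criterion for
$C^{1,\alpha}$ solutions to the 3D incompressible Euler equations}, J. Math.
Fluid Mech. 25 (2023).

\bibitem{dpv} E. Di Nezza, G. Palatucci and E. Valdinoci, {\it Hitchhiker's
guide to the fractional Sobolev spaces}, Bull. Sci. Math. 136 (2012), 521--573.

\bibitem{gt} D. Gilbarg and N. S. Trudinger, {\it Elliptic Partial
Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{ing} B. Ingimarson, {\it Remarks on the BKM criterion for both
classical and variable Euler systems}, arXiv:2611.14954 (2026).

\bibitem{mb} A. J. Majda and A. L. Bertozzi, {\it Vorticity and Incompressible
Flow}, Cambridge University Press, 2002.

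\bibitem{stein} E. M. Stein, {\it Singular Integrals and Differentiability
Properties of Functions}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
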